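\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}[1][Proof]{\begin{trivlist}\item[]{\bf #1.}}
{\hfill $\square$\end{trivlist}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\begin{document}
\title{Lyapunov exponents and averages over preimages for
polynomial-like maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pham's theorem: in a holomorphic family of
polynomial-like maps, the sum of the $p$ largest Lyapunov exponents is
plurisubharmonic in the parameter. We express this sum as the growth
rate of an explicit subadditive sequence of continuous
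plurisubharmonic functions. The proof uses no currents and never
compares the equilibrium measures of two different maps.
\end{abstract}

\section{Introduction}

This note gives an elementary proof of a theorem of Pham \cite{Ph} on
the variation of Lyapunov exponents in holomorphic families.

Let $U\Subset V$ be open sets in $\C^k$. A proper holomorphic map
$f:U\to V$ is called \textit{polynomial-like}. Each point of $V$ has
the same number $d_t$ of preimages, counted with multiplicity, and we
assume that $d_t\geq 2$. The \textit{equilibrium measure} of $f$,
constructed by Dinh and Sibony \cite{DS1}, is the probability measure
$\mu$ such that
\begin{equation}\label{mu}
d_t^{-n}(f^n)^*\Omega\rightharpoonup\mu
\quad\text{for every smooth probability measure $\Omega$ on $V$.}
\end{equation}
It is ergodic and satisfies $f_*\mu=d_t^{-1}f^*\mu=\mu$. We need
nothing else about $\mu$. In particular, the convexity of $V$, which
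is often assumed, plays no role below. The Lyapunov exponents of $\mu$
are denoted by $\chi_1\geq\cdots\geq\chi_k$.

Let $\Lambda$ be a connected complex manifold and let
$\mathcal U\subset\mathcal V$ be open sets in $\Lambda\times\C^k$,
with fibres $U_s$ and $V_s$ over $s\in\Lambda$. As in \cite{Ph}, a
\textit{holomorphic family} is given by a holomorphic map
$$F:\mathcal U\to\mathcal V,\qquad F(s,z)=(s,f_s(z)),$$
such that the maps $f_s:U_s\to V_s$ are polynomial-like, all of the
same degree $d_t$. We write $\mu_s$ and $\chi_i(s)$ for the
equilibrium measure and the exponents of $f_s$. Pham's theorem
\cite[Theorem 2.2]{Ph} says that
$$L_p(s):=\chi_1(s)+\cdots+\chi_p(s)$$
is plurisubharmonic (p.s.h.) on $\Lambda$ for $1\leq p\leq k$. The
case $p=k$ is due to Dinh and Sibony \cite{DS1}.

The proofs known to us first establish that
$s\mapsto\int\psi(s,\cdot)\dd\mu_s$ is p.s.h.\ when $\psi$ is p.s.h.
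In \cite[Prop.~3.8.3]{DS1}, this function is shown to be upper
semi-continuous and is then compared with a regularized upper limit of
p.s.h.\ functions. Pham realizes the measures $\mu_s$ as the slices of
a horizontal positive closed current and applies the slicing theory of
\cite{DS2}; see also \cite[Theorem 2.5.6]{DS3} and
\cite[Prop.~3.2]{BR}. The currents can be removed from Pham's
argument. One still has to smooth $\psi$, to study the limit values of
$\mu_s$ as $s\to s_0$, and to use the theorem that $\mu_{s_0}$
maximizes p.s.h.\ moments among totally invariant measures.

We avoid all these steps by proving, for $s$ near a given $s_0$, the
formula
$$L_p(s)=\lim_{n\to\infty}\frac1n\,\max_{z\in\overline{U_{s_0}}}\
\frac1{d_t^n}\sum_{f_s^n(w)=z}\log\norm{\wedge^pDf_s^n(w)}.$$
The maxima are p.s.h.\ in $s$, and the chain rule makes them
subadditive in $n$. So the limit is decreasing along the powers of
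$2$, and no separate proof of semi-continuity is needed. The measure
$\mu_s$ enters only when we identify the limit, with $s$ fixed.

Several ingredients are borrowed. Proposition \ref{hartogs} is a weak
form of the convergence theorem for p.s.h.\ functions in
\cite[\S3.2]{DS1}. The lower bound at the end of the proof, and the
idea of obtaining it from volumes, come from \cite[\S2.3]{DS1}.
Exterior powers and the passage to powers of $2$ are used as in
\cite{Ph}. Suprema of averages of a fixed test function appear in
\cite[\S3]{Ph}, where they serve to prove continuity under an
additional hypothesis. Inequalities of the form (\ref{key}) below are
studied for general Markov operators in \cite{BN}, and the way we
iterate this one is standard in subadditive ergodic theory, see
e.g.\ \cite{SS}. Our contribution is the formula above and its use to
prove plurisubharmonicity.

The classical facts from complex analysis that we need are collected
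in Appendix \ref{app}.

\section{Sums of the largest exponents}

Throughout, continuous functions take values in $[-\infty,\infty)$.
Until the last step of the proof of Theorem \ref{main}, we allow
p.s.h.\ functions to be identically $-\infty$.

For a polynomial-like map $f:U\to V$ and a function $\psi$ on
$f^{-n}(V)$, put
$$\Lc^n\psi(z):=\frac1{d_t^n}\sum_{f^n(w)=z}\psi(w),\qquad z\in V,$$
where roots are counted with multiplicity. We have
$\Lc^{m+n}=\Lc^m\Lc^n$ and $\Lc^n(\varphi\circ f^n)=\varphi$. By
definition, $\Lc^n$ is dual to the operator $d_t^{-n}(f^n)^*$ on
measures, so $\int\Lc^n\psi\dd\mu=\int\psi\dd\mu$. If $\psi$ is
continuous and p.s.h., so is $\Lc^n\psi$ (Lemma \ref{fibres}). We
begin with an estimate for a single map.

\begin{proposition}\label{hartogs}
Let $u$ be a continuous p.s.h.\ function on $V$ and let $X\subset V$
be compact. Then
$$\limsup_{m\to\infty}\,\max_X\Lc^mu\leq\int u\dd\mu.$$
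\end{proposition}

\begin{proof}
Given $z\in V$, take a smooth probability measure $\Omega$ which is
radial about $z$ and supported in a small ball. The submean inequality
gives
$$\Lc^mu(z)\leq\int\Lc^mu\dd\Omega=\int u\dd\nu_m,\qquad
\nu_m:=d_t^{-m}(f^m)^*\Omega.$$
For $m\geq1$ the measures $\nu_m$ are carried by the compact set
$\overline U$, and they converge to $\mu$ by (\ref{mu}). As $u$ is
upper semi-continuous, $\limsup_m\Lc^mu(z)\leq\int u\dd\mu$. The
p.s.h.\ functions $\Lc^mu$, $m\geq1$, are bounded above by
$\max_{\overline U}u$. Hartogs' lemma therefore makes this pointwise
bound uniform on $X$.
\end{proof}

Here is the main result.

\begin{theorem}[Pham]\label{main}
For every holomorphic family $(f_s)_{s\in\Lambda}$ of polynomial-like
maps of degree $d_t\geq2$ and every $1\leq p\leq k$, the function
$L_p$ is p.s.h.\ on $\Lambda$, with values in
$[\frac p{2k}\log d_t,\infty)$. In particular, it is upper
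semi-continuous.
\end{theorem}

We recall how the exponents of a map $f$ are computed. Fix $p$ and
define on $f^{-n}(V)$
$$\psi_n:=\log\norm{\wedge^pDf^n},$$
where $\norm{\cdot}$ is the Euclidean operator norm. Thus
$\norm{\wedge^pA}$ is the product of the $p$ largest singular values
of a matrix $A$. The chain rule gives
\begin{equation}\label{chain}
\psi_{m+n}\leq\psi_m\circ f^n+\psi_n,
\end{equation}
and by the theorems of Oseledec and Kingman (see \cite[\S1]{Ru}),
\begin{equation}\label{os}
\chi_1+\cdots+\chi_p=\lim_{n\to\infty}\frac1n\int\psi_n\dd\mu.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $s_0\in\Lambda$ and put $X:=\overline{U_{s_0}}$, a compact subset
of $V_{s_0}$. The fibres of $f_{s_0}$ over $X$ lie in the open set
$U_{s_0}$, and fibres move continuously (Lemma \ref{fibres}). Hence,
for all $s$ in some neighborhood $\Lambda_0$ of $s_0$,
\begin{equation}\label{trap}
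X\subset V_s\qquad\text{and}\qquad f_s^{-1}(X)\subset X.
\end{equation}
Taking $\Omega$ supported in $X$ in (\ref{mu}), we see that $\mu_s$ is
carried by $X$. For $s\in\Lambda_0$, define
$$u_n(s,z):=\frac1{d_t^n}\sum_{f_s^n(w)=z}
\log\norm{\wedge^pDf_s^n(w)},\qquad
M_n(s):=\max_{z\in X}u_n(s,z).$$
The matrix $\wedge^pDf_s^n(w)$ is holomorphic in $(s,w)$, so the
logarithm of its norm is continuous and p.s.h. By Lemma \ref{fibres},
so is $u_n$. Then $M_n$ is continuous because $X$ is compact, and it
inherits the submean inequality from the functions $u_n(\cdot,z)$.
Thus $M_n$ is p.s.h.\ on $\Lambda_0$.

We claim that $2^{-j}M_{2^j}$ decreases to $L_p$ as $j\to\infty$. To
prove this, fix $s\in\Lambda_0$ and drop it from the notation, so that
$u_n=\Lc^n\psi_n$. Applying $\Lc^{m+n}$ to (\ref{chain}) yields
\begin{equation}\label{key}
u_{m+n}\leq u_m+\Lc^mu_n.
\end{equation}
By (\ref{trap}), on $X$ the function $\Lc^mu_n$ is an average of
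values taken by $u_n$ on $X$. Therefore
\begin{equation}\label{sub}
M_{m+n}\leq M_m+\max_X\Lc^mu_n\leq M_m+M_n.
\end{equation}
So $M_n/n$ has a limit $M$, and $2^{-j}M_{2^j}$ decreases to $M$.
Since $\mu$ is carried by $X$,
$$M_n\geq\int u_n\dd\mu=\int\psi_n\dd\mu,$$
and (\ref{os}) gives $M\geq L_p$. Conversely, the first inequality in
(\ref{sub}), used with $m=n,2n,\dots,(r-1)n$, gives
$$\frac{M_{rn}}{rn}\leq\frac1n\cdot\frac1r\sum_{i=0}^{r-1}
\max_X\Lc^{in}u_n.$$
Let $r\to\infty$ with $n$ fixed. By Proposition \ref{hartogs},
$$M\leq\frac1n\int u_n\dd\mu=\frac1n\int\psi_n\dd\mu.$$
Letting $n\to\infty$, we get $M\leq L_p$. This proves the claim. Hence
$L_p$ is p.s.h.\ on $\Lambda_0$, as a decreasing limit of p.s.h.\
functions.

It remains to bound $L_p$ from below. With $s$ still fixed, put
$J_n:=|\det Df^n|$. By a change of variables and (\ref{trap}),
$$\int_X\sum_{f^n(w)=z}J_n(w)^{-2}\dd\vol(z)=\vol(f^{-n}(X))
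\leq\vol(X).$$
So the sum under the integral is at most $1$ at some regular value
$z\in X$. By concavity of the logarithm,
$\Lc^n(\log J_n)(z)\geq\frac n2\log d_t$. As
$\psi_n\geq\frac pk\log J_n$, we obtain
$M_n\geq\frac{np}{2k}\log d_t$, and so $L_p\geq\frac p{2k}\log d_t$.
\end{proof}

\begin{remark}\rm
The statement on which the earlier proofs rest can be recovered in the
same way. Let $\varphi$ be continuous and p.s.h.\ on $\mathcal V$, and
let $\Lc_s$ be the operator associated with $f_s$. The functions
$s\mapsto\max_X\Lc_s^m\varphi(s,\cdot)$ are p.s.h.\ on $\Lambda_0$.
They decrease with $m$ by (\ref{trap}), and they are bounded below by
$\int\varphi(s,\cdot)\dd\mu_s$. By Proposition \ref{hartogs} they
converge to this integral, which is therefore p.s.h.\ in $s$ or
identically $-\infty$. We do not recover the equilibrium current of
\cite{Ph}, which has other uses in bifurcation theory.
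\end{remark}

\appendix
\section{Appendix: averages over fibres}\label{app}

We use two classical properties of p.s.h.\ functions, see
\cite[Chapter 2]{Kl}.

\smallskip
\noindent\textit{Hartogs' lemma.} Let $(v_m)$ be a sequence of p.s.h.\
functions on an open set of $\C^k$, uniformly bounded above. If
$\limsup_m v_m\leq c$ at every point, where $c\in[-\infty,\infty)$,
then $\limsup_m\max_Xv_m\leq c$ for every compact subset $X$.

\smallskip
\noindent\textit{Removable singularities.} A continuous function on a
complex manifold which is p.s.h.\ outside a nowhere dense analytic set
is p.s.h.\ everywhere.

\smallskip
The next lemma is also standard, and we prove it for completeness. It
applies to a single map by taking $\Lambda$ to be a point. For the
theorems of Rouch\'e and Remmert, see \cite{Ch}.

\begin{lemma}\label{fibres}
In a holomorphic family, the unordered $d_t^n$-tuple $f_s^{-n}(z)$
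depends continuously on $(s,z)\in\mathcal V$. If $\psi$ is continuous
and p.s.h.\ on $F^{-n}(\mathcal V)$, then
$v(s,z):=\sum_{f_s^n(w)=z}\psi(s,w)$ is continuous and p.s.h.\ on
$\mathcal V$.
\end{lemma}

\begin{proof}
Surround the points of $f_{s_0}^{-1}(z_0)$ by small disjoint balls. By
Rouch\'e's theorem, the number of roots of $f_s(w)=z$ in each ball is
constant for $(s,z)$ near $(s_0,z_0)$. These numbers add up to $d_t$,
so there are no other roots. This proves the first assertion for
$n=1$, and induction gives it for all $n$. It follows that $v$ is
continuous and that $F^n:F^{-n}(\mathcal V)\to\mathcal V$ is proper.

By Remmert's theorem, the critical values of $F^n$ form an analytic
subset of $\mathcal V$, and it is nowhere dense by Sard's theorem.
Outside this set the roots $w$ are locally holomorphic functions of
$(s,z)$, so $v$ is p.s.h.\ there. By removal of singularities, $v$ is
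p.s.h.\ on $\mathcal V$.
\end{proof}

\end{document}
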